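\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\vp}{\varphi}
\newcommand{\OO}{\mathbf{\Lambda}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\m}[1]{\mathbb{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Sch}{\mathcal{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\QS}{QS}
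\DeclareMathOperator{\WP}{WP}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capa}{cap}

\title{A direct proof of the welding formula for the Loewner energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan, Viklund and Wang attached to a quasisymmetric circle homeomorphism $\vp$ an operator $\OO_\vp$, built from the kernel $\log|(\vp(z)-\vp(w))/(z-w)|$. They showed that $\OO_\vp$ is compact, or $p$-Schatten, exactly when $\vp$ is symmetric, or $p$-Weil--Petersson, and that the Loewner energy equals $-12\log\det_2(\bI-\OO_\vp)^{-1}$. Their proof is a reduction to theorems of Takhtajan--Teo, Hu--Shen, Jones and Wei--Matsuzaki.

We give a short proof that uses none of these theorems. The characterizations come from the Dirichlet principle, applied once in each direction. The determinant formula holds because its two sides have the same derivative along equipotentials.
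\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\QS$ be the group of orientation-preserving quasisymmetric homeomorphisms of the unit circle $\m S^1$. Every $\vp\in\QS$ is a conformal welding: $\vp=g^{-1}\circ f$ on $\m S^1$, where $f$ and $g$ map $\m D=\{|z|<1\}$ and $\m D^*=\{|z|>1\}$ conformally onto the inside and the outside of a Jordan curve $\gamma\subset\m C$. We take $f(0)=0$, $g(\infty)=\infty$ and $g'(\infty)>0$. This fixes $(f,g)$ up to a dilation, on which nothing below depends. The \emph{Loewner energy} of $\vp$ is
\begin{equation}\label{eq:IL}
I^L(\vp)=\frac1\pi\int_{\m D}\Big|\frac{f''}{f'}\Big|^2\dd^2z+\frac1\pi\int_{\m D^*}\Big|\frac{g''}{g'}\Big|^2\dd^2z+4\log\Big|\frac{f'(0)}{g'(\infty)}\Big|.
\end{equation}
This is the universal Liouville action of Takhtajan and Teo \cite{TT}, which Wang \cite{W} identified with the energy of the Loewner driving function of $\gamma$.

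To evaluate \eqref{eq:IL} one must first find $f$ and $g$. Fan, Viklund and Wang \cite{FVW} found an operator, written down from $\vp$ alone, whose spectrum gives both the energy and the regularity class of $\vp$. The purpose of this paper is to prove their two main theorems directly from classical facts.

\subsection{Main results}

Write $\dd m$ for normalized arclength on $\m S^1$, and $\m Z^*=\m Z\smallsetminus\{0\}$.

\begin{definition}[\cite{FVW}]
The \emph{welding Grunsky matrix} of $\vp\in\QS$ has entries
\[
(\OO_\vp)_{k\ell}=\sqrt{|k\ell|}\iint\log\Big|\frac{\vp(z)-\vp(w)}{z-w}\Big|\,z^{-k}w^{\ell}\dd m(z)\dd m(w),\qquad k,\ell\in\m Z^*.
\]
\end{definition}

The \emph{classical Grunsky matrix} is the symmetric matrix $B=(\sqrt{k\ell}\,a_{k\ell})_{k,\ell\ge1}$, where
\begin{equation}\label{eq:grunsky}
\log\frac{f(z)-f(w)}{z-w}=-\sum_{k,\ell\ge0}a_{k\ell}z^kw^\ell .
\end{equation}
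As in \cite{TT,FVW}, the positive \emph{Fredholm eigenvalues} of $\gamma$ are the reciprocals of the nonzero singular values of $B$. For smooth curves this is the classical notion \cite{Sch}. Block matrices refer to the splitting of $\m Z^*$ into positive and negative indices.

\subsubsection*{Characterizations and the determinant formula}

The next two statements are Theorems~1.5 and~1.6 of \cite{FVW}. The classes of homeomorphisms are defined in Section~\ref{sect:classes}.

\begin{thm}\label{thm:classes}
For $\vp\in\QS$ and $1<p<\infty$, the operator $\OO_\vp$ on $\ell^2(\m Z^*)$ is
\begin{itemize}
\item zero exactly when $\vp$ is M\"obius;
\item in the $p$-Schatten class exactly when $\vp\in\WP_p$;
\item compact exactly when $\vp$ is symmetric.
\end{itemize}
Thus it is Hilbert--Schmidt exactly on the Weil--Petersson class $\WP=\WP_2$.
\end{thm}

\begin{thm}\label{thm:det}
For symmetric $\vp$ there is a factorization
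\[
\bI-\OO_\vp=\bU\begin{pmatrix}I-D&0\\0&I+D\end{pmatrix}^{-1}\bU^*,
\]
where $\bU$ is unitary, $D=\operatorname{diag}(\delta_k)$ is compact, and the nonzero $\delta_k$ are the reciprocals of the positive Fredholm eigenvalues of $\gamma$. One has $\delta_k\le(K-1)/(K+1)$ whenever $\vp$ has a $K$-quasiconformal extension to $\m D$. For $\vp\in\WP$, the matrix $D$ is Hilbert--Schmidt and
\[
I^L(\vp)=-12\log\det\nolimits_2(\bI-\OO_\vp)^{-1}=-12\log\det(I-D^2).
\]
\end{thm}

\begin{rem}
We have corrected two slips in \cite{FVW}. There $D$ is called Hilbert--Schmidt for every symmetric $\vp$; by Theorem~\ref{thm:classes} this holds only for $\vp\in\WP$. Also, $\WP_p$ must be defined by the usual Besov space, as in the results on which \cite{FVW} relies. The condition on Fourier coefficients printed there describes that space only when $p=2$.
\end{rem}

\subsubsection*{The composition operator}

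All the algebra we need is in one pair of identities. Here $\bC_\vp u=u\circ\vp$ acts on the Sobolev space $\dot H^{1/2}\simeq\ell^2(\m Z^*)$.

\begin{proposition}\label{prop:id}
For every $\vp\in\QS$, the matrices $\OO_\vp$ and $B$ define bounded operators, and
\[
2\OO_\vp=\bI-\bC_\vp\bC_\vp^*,\qquad(\bI-\OO_\vp)^{-1}=\bI-\bB,\qquad\text{where }\ \bB=\begin{pmatrix}0&B\\ \overline B&0\end{pmatrix}.
\]
\end{proposition}

We prove the proposition in Section~\ref{sect:comp}, Theorem~\ref{thm:classes} in Section~\ref{sect:char}, and Theorem~\ref{thm:det} in Section~\ref{sect:det}.

\subsection{Discussion}

The first identity in Proposition~\ref{prop:id} is \cite[Theorem~1.10]{FVW}, where it is proved with single-layer potentials and approximation by smooth maps. The two theorems are then reduced there, through block computations, to earlier work. The characterizations rest on theorems of Hu and Shen \cite{HS}, Jones \cite{Jon}, and Wei and Matsuzaki \cite{WM}. The determinant formula rests on the identity $I^L=-12\log\det(I-BB^*)$, proved in \cite{TT} by quasiconformal variation on the Weil--Petersson Teichm\"uller space. A reader who grants those results needs only Section~\ref{sect:comp} and the first paragraph of Section~\ref{sect:end}. The rest of the paper replaces them. It uses no Teichm\"uller theory, and it treats compactness and all $p>1$ together.

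Several ingredients are borrowed. Lemma~\ref{lem:C} is essentially due to Nag and Sullivan \cite{NS}. Our proof of the first identity is the usual computation of the covariance of a pulled-back log-correlated field; compare \cite{FS}. The second restates the known fact that Faber polynomials pull back to the graph of $B$, see \cite{SS}, and it is implicit in \cite{TT,FVW}.

Section~\ref{sect:char} refines the two halves of the Beurling--Ahlfors theorem \cite{BA}, by means of standard estimates for Toeplitz operators and Berezin transforms \cite{Zhu}. The extension of symmetric maps goes back to Carleson \cite{Car} and Gardiner--Sullivan \cite{GS}. The description of $\WP_p$ by integrability of the quasisymmetry quotient is also known: see \cite{Bis,WHS} for $p=2$, and Martin and Yao \cite{MY} for $p>1$. The latter likewise use moduli of quadrilaterals, scale doubling and the Beurling--Ahlfors extension, and they quote \cite{Shen,WM} to reach the Besov space. Liu and Shen \cite{LS} study an operator closely related to $\OO_\vp$.

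The derivative of $I^L$ along equipotentials (Lemma~\ref{lem:dI}) was found by Vargas Pallete, Wang and Wolfram \cite{VWW} from the variational formula of \cite{TT}, and was reproved with Brownian loops in \cite{LVWW}. We compute it by hand. Approximation by equipotentials appears in \cite{JV,VW}, and the winding function in our limiting argument comes from \cite{VW}. Martino and Wang \cite{MW} obtain a fermionic determinant formula by a variational argument.

Three steps seem to be new: deducing Schatten bounds from a one-sided Dirichlet inequality (Lemma~\ref{lem:suff}), testing them on the extremal function of a single quadrilateral (Lemma~\ref{lem:nec}), and reading the derivative of the determinant from the diagonal of the kernel (Lemma~\ref{lem:ddet}).

\section{Preliminaries}

The letter $C$ denotes constants that may depend on the homeomorphism and on $p$. We always write $\psi=\vp^{-1}$, and $\m H$ is the upper half-plane.

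\subsection{Classes of circle homeomorphisms}\label{sect:classes}

For an increasing homeomorphism $h$ of $\m R$, and for $t\ne0$, $y>0$, put
\[
\rho_h(x,t)=\log\frac{h(x+t)-h(x)}{h(x)-h(x-t)},\qquad
\beta_h(x,y)=\inf_{a>0}\,\sup_{|s|\le y}\frac{|h(x+s)-h(x)-as|}{ay}.
\]
Note that $\rho_h$ is odd in $t$. On the circle or the line, the Besov space $B_p$ is defined by
\[
\iint\frac{|b(s)-b(t)|^p}{|s-t|^2}\,|\mathrm ds|\,|\mathrm dt|<\infty .
\]
Let $h$ be a lift of $\vp$, so that $\vp(e^{ix})=e^{ih(x)}$. Then $\vp\in\QS$ means that $\rho_h$ is bounded. Such a map is \emph{symmetric} if $\rho_h(x,t)\to0$ uniformly as $t\to0$. It belongs to $\WP_p$ if it is absolutely continuous and $\log|\vp'|\in B_p$.

We record two elementary facts. First, with limits uniform in $x$,
\begin{equation}\label{eq:sym}
\lim_{t\to0}\rho_h(x,t)=0\quad\Longleftrightarrow\quad\lim_{y\to0}\beta_h(x,y)=0 .
\end{equation}
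For the forward implication, cut $[x-y,x+y]$ into $2n$ equal parts. Their images have asymptotically equal lengths, so $\limsup\beta_h\le1/n$ by monotonicity. The converse is immediate. The condition on $\beta_h$ is local, and it is preserved by smooth changes of coordinate in the source and in the target.

Second, if $\vp\in\QS$, then $\vp$ and $\psi$ are H\"older continuous with some exponent $\alpha>0$ \cite{Ahl}. So the kernel of $\OO_\vp$ is integrable. Since $\int_0^{2\pi}|h(x+t)-h(x)|\dd x=2\pi|t|$, we also get
\begin{equation}\label{eq:phiBp}
\int_0^{2\pi}|h(x+t)-h(x)|^p\dd x\le C|t|^{1+\alpha(p-1)} .
\end{equation}
Hence $\vp$ and $h(x)-x$ lie in $B_p$ for every $p>1$. In particular, it makes no difference whether $\WP_p$ is defined with $\log|\vp'|$ or with $\log\vp'$.

\subsection{The space $\dot H^{1/2}$}

Let $H=\dot H^{1/2}$ be the Hilbert space of complex functions on $\m S^1$, modulo constants, with orthonormal basis $e_k=z^k/\sqrt{|k|}$, $k\in\m Z^*$. We identify operators on $H$ with their matrices in this basis. If $P[u]$ is the harmonic extension of $u$, then
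\[
\|u\|^2=\frac1{2\pi}\int_{\m D}|\nabla P[u]|^2\dd^2z .
\]
By the Dirichlet principle, no other extension has a smaller Dirichlet integral. The two integral terms in \eqref{eq:IL} equal $\|\log f'\|^2$ and $\|\log g'\|^2$. A M\"obius map $\m D\to\m H$ identifies $H$ with $\dot H^{1/2}(\m R)$, where $\|v\|^2=(2\pi)^{-2}\int|\xi||\hat v(\xi)|^2\dd\xi$ and $\hat v(\xi)=\int v(s)e^{-is\xi}\dd s$.

\subsection{Classical results}\label{sect:classical}

Apart from standard facts on Schatten classes and determinants \cite{Sim}, we use the following.

\begin{itemize}
\item[(C1)] \emph{The Beurling--Ahlfors extension} \cite{BA}. If $\rho_h$ is bounded, then
\[
E_h(x+iy)=\frac{\frac12+i}{y}\int_x^{x+y}h(s)\dd s+\frac{\frac12-i}{y}\int_{x-y}^xh(s)\dd s
\]
is a quasiconformal homeomorphism of $\m H$ with boundary values $h$.

\item[(C2)] \emph{The John--Nirenberg inequality} \cite{JN}. Write $b_I$ for the mean of $b$ over $I$. For each $q<\infty$ there is $\varepsilon>0$ such that, if the mean of $|b-b_{I'}|$ over $I'$ is at most $\varepsilon$ for all intervals $I'\subset I$, then the mean of $e^{q|b-b_I|}$ over $I$ is at most $2$.

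\item[(C3)] \emph{The modulus of a quadrilateral} \cite{Ahl}. Let $\capa(r)$ be the minimum of $\int_{\m H}|\nabla U|^2$ over continuous $U$ with $U=0$ on $(-\infty,-1]$ and $U=1$ on $[0,e^r]$. Then $\capa(r)=\mathsf K(k)/\mathsf K(\sqrt{1-k^2})$, where $k^2=e^r/(1+e^r)$ and $\mathsf K$ is the complete elliptic integral. In particular, $\capa$ is smooth, $\capa(0)=1$, $\capa'>0$ and $\capa(+\infty)=\infty$.

\item[(C4)] \emph{Dependence of the Riemann map on the curve.} Let $g_r$ be the exterior maps, normalized as above, of parametrized Jordan curves $\gamma_r:\m S^1\to\m C$. If $\gamma_r\to\gamma$ uniformly, then $g_r\to g$ uniformly on bounded subsets of $\{|w|\ge1\}$ (Rad\'o's theorem, \cite[Theorem~2.11]{Pom}). If $\gamma_r$ is a smooth family of smooth embeddings, then $g_r(w)$ is jointly smooth in $r$ and $|w|\ge1$. This is the smooth dependence of the Dirichlet problem on the domain \cite{BG}, applied to the Green function.
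\end{itemize}

\section{The composition operator}\label{sect:comp}

Fix $\vp\in\QS$, and define a unitary involution by $\bJ e_k=\operatorname{sgn}(k)e_k$.

\begin{lemma}\label{lem:C}
The operators $\bC_\vp$ and $\bC_\psi$ are bounded and inverse to each other, and $\bC_\vp^*=\bJ\bC_\psi\bJ$. If $\omega$ is a quasiconformal extension of $\vp$ to $\m D$, with pointwise dilatation $K_\omega(z)$, then
\begin{equation}\label{eq:dir}
\|\bC_\psi u\|^2\le\frac1{2\pi}\int_{\m D}K_\omega\,|\nabla P[u]|^2\dd^2z,\qquad u\in H.
\end{equation}
\end{lemma}

\begin{proof}
For a trigonometric polynomial $u$, apply the Dirichlet principle to the extension $P[u]\circ\omega^{-1}$ of $u\circ\psi$ and change variables. This gives \eqref{eq:dir}, so $\bC_\psi$ extends boundedly to $H$, and so does $\bC_\vp$. Fej\'er means show that both act by composition on all continuous $u\in H$. Hence they are inverse to each other. Finally, a change of variables and an integration by parts in a Stieltjes integral give
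\[
\langle\bJ\bC_\vp e_\ell,e_k\rangle=\frac i{2\pi}\int(e_\ell\circ\vp)\dd\overline{e_k}
=-\frac i{2\pi}\int(\overline{e_k}\circ\psi)\dd e_\ell=\overline{\langle\bJ\bC_\psi e_k,e_\ell\rangle}.\qedhere
\]
\end{proof}

Set $\bA=\bC_\vp\bC_\vp^*$. If $\vp$ has a $K$-quasiconformal extension, the lemma gives
\begin{equation}\label{eq:A}
\bA\bJ=\bC_\vp\bJ\bC_\psi,\qquad\bJ\bA\bJ=\bA^{-1}=\bC_\psi^*\bC_\psi,\qquad K^{-1}\le\bA\le K .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:id}]
For $0<r<1$, the Taylor series of the logarithm reads
\[
-2\log\big|1-r\vp(z)\overline{\vp(w)}\big|=\sum_{n\ne0}r^{|n|}\,e_n(\vp(z))\,\overline{e_n(\vp(w))}.
\]
Integrate against $\sqrt{|k\ell|}\,z^{-k}w^\ell$ and let $r\to1$. The right-hand side becomes $\sum_nr^{|n|}(\bC_\vp)_{kn}\overline{(\bC_\vp)_{\ell n}}$, which tends to $\bA_{k\ell}$. On the left, dominated convergence applies, because $\sqrt r\,|1-\zeta|\le|1-r\zeta|\le2$ for $|\zeta|=1$. Subtracting the same formula for the identity map gives $-2\OO_\vp=\bA-\bI$. In particular, $\bI-\OO_\vp=\frac12(\bI+\bA)$ is invertible.

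For the second identity, rewrite \eqref{eq:grunsky}, for $0<|z|<1$ and small $w$, as
\[
-\log\Big(1-\frac{f(w)}{f(z)}\Big)=\log\frac{f(z)}z-\log\Big(1-\frac wz\Big)+\sum_{k,\ell\ge0}a_{k\ell}z^kw^\ell .
\]
Fix $\ell\ge1$ and compare coefficients of $w^\ell$. We obtain a polynomial $\Phi$ such that, modulo constants,
\[
v\coloneqq\Phi(1/f)=e_{-\ell}+v_+,\qquad v_+=\sum_{k\ge1}B_{k\ell}\,e_k .
\]
The function $v$ is continuous on $\m S^1$, and it lies in $H$ because $f(\m D)$ has finite area. Now $v\circ\psi=\Phi(1/g)$ is bounded and holomorphic in $\m D^*$, so $\bJ\bC_\psi v=-\bC_\psi v$. By \eqref{eq:A}, $\bA\bJ v=-v$, that is, $\bA(e_{-\ell}-v_+)=e_{-\ell}+v_+$. Therefore
\[
(\bI-\OO_\vp)(e_{-\ell}-v_+)=e_{-\ell}.
\]
This identifies the columns of $(\bI-\OO_\vp)^{-1}$ with negative index. The others follow because $\bA$ commutes with complex conjugation.
\end{proof}

\section{Characterizations}\label{sect:char}

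We work with $\bT=\bA^{-1}-\bI$. By \eqref{eq:A} and Proposition~\ref{prop:id},
\begin{equation}\label{eq:T}
\bT=-2\,\bJ\OO_\vp\bJ,\qquad\langle\bT u,u\rangle=\|\bC_\psi u\|^2-\|u\|^2 .
\end{equation}
It is therefore enough to prove Theorem~\ref{thm:classes} for $\bT$.

\subsection{From the homeomorphism to the operator}

\begin{lemma}\label{lem:ext}
If $\vp$ is symmetric or $\vp\in\WP_p$, then $\vp$ has a quasiconformal extension $\omega$ with $K_\omega(z)\to1$ as $|z|\to1$. In the second case, moreover,
\[
\int_{\m D}\frac{(K_\omega-1)^p}{(1-|z|^2)^2}\dd^2z<\infty .
\]
\end{lemma}

\begin{proof}
Let $h$ be a lift of $\vp$. The map $E_h$ commutes with translation by $2\pi$, so $\omega(e^{i\zeta})=e^{iE_h(\zeta)}$, $\omega(0)=0$, defines a quasiconformal extension of $\vp$. Since $E_h$ is linear in $h$ and reproduces affine maps, its differential at $x+iy$ differs from $a\cdot\mathrm{Id}$ by at most $Cy^{-1}\sup_{|s|\le y}|h(x+s)-h(x)-as|$. As $K_\omega$ is bounded, it follows that
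\[
K_\omega(e^{ix-y})-1\le C\beta_h(x,y).
\]
By \eqref{eq:sym}, this settles the symmetric case.

Suppose $\vp\in\WP_p$. Put $b=\log h'$, $I=[x-y,x+y]$ and
\[
\eta(x,y)=\frac1{|I|^2}\iint_{I\times I}|b(s)-b(t)|^p\dd s\dd t\ \ge\ \frac1{|I|}\int_I|b-b_I|^p .
\]
Since $\eta$ is at most the Besov integral over $I\times I$, it tends to $0$ uniformly as $y\to0$. Take $a=e^{b_I}$ in the definition of $\beta_h$. For small $y$, H\"older's inequality and (C2) with $q=p/(p-1)$ give
\[
\beta_h(x,y)\le\frac1y\int_I\big|e^{b-b_I}-1\big|\le\frac2{|I|}\int_I|b-b_I|\,e^{|b-b_I|}\le C\eta(x,y)^{1/p}.
\]
Finally, $\int_0^{2\pi}\!\int_0^1\eta\,y^{-2}\dd y\dd x<\infty$ by Fubini's theorem, since the pair $(s,t)$ receives weight at most $\int_{|s-t|/2}^\infty2y\,(2y)^{-2}y^{-2}\dd y=|s-t|^{-2}$.
\end{proof}

\begin{lemma}\label{lem:suff}
If $\vp$ is symmetric, then $\bT$ is compact. If $\vp\in\WP_p$, then $\bT$ is $p$-Schatten.
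\end{lemma}

\begin{proof}
Let $\bT_\pm\ge0$ be the positive and negative parts of $\bT$. By \eqref{eq:A}, $\bJ\bT\bJ=-\bT(\bI+\bT)^{-1}$, and so $\bJ\bT_-\bJ=\bT_+(\bI+\bT)^{-1}$. Thus only $\bT_+$ needs to be estimated.

Let $(w_n)$ be orthonormal in $H$. Each $\mu_n=\frac1{2\pi}|\nabla P[w_n]|^2\dd^2z$ is a probability measure on $\m D$, and Bessel's inequality gives
\[
\sum_n\mu_n\le\frac1{2\pi}\sum_{k\ne0}|\nabla P[e_k]|^2\dd^2z=\frac2\pi\,\frac{\mathrm d^2z}{(1-|z|^2)^2}.
\]
With $\omega$ as in Lemma~\ref{lem:ext}, inequality \eqref{eq:dir} says that $\langle\bT w_n,w_n\rangle\le\int(K_\omega-1)\dd\mu_n$. The right-hand side tends to $0$, because $\mu_n\to0$ on compact sets. So for every $\varepsilon>0$ the spectral subspace of $\bT$ for $[\varepsilon,\infty)$ has finite dimension, and $\bT_+$ is compact. If $\vp\in\WP_p$, let the $w_n$ be the eigenvectors of $\bT$ with positive eigenvalues. Jensen's inequality then gives
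\[
\tr\bT_+^p\le\sum_n\int(K_\omega-1)^p\dd\mu_n<\infty.\qedhere
\]
\end{proof}

\subsection{From the operator to the homeomorphism}

Fix $\zeta\in\m S^1$ and M\"obius maps $\kappa_1,\kappa_2:\m D\to\m H$ sending $\zeta$ and $\vp(\zeta)$, respectively, to $\infty$. Then $\phi=\kappa_2\circ\vp\circ\kappa_1^{-1}$ is an increasing homeomorphism of $\m R$. Identify $H$ with $\dot H^{1/2}(\m R)$ through $\kappa_1$. For $v\in H$ continuous on $\m R\cup\{\infty\}$, formula \eqref{eq:T} becomes
\[
\langle\bT v,v\rangle=\|v\circ\phi^{-1}\|^2-\|v\|^2 .
\]
For $t\ne0$ put $v_{x,t}(s)=v((s-x)/t)$, which has the same norm as $v$. Write $\mathcal L^p=L^p(\m R^2,t^{-2}\dd x\dd t)$.

\begin{lemma}\label{lem:nec}
The function $\rho=\rho_\phi$ is bounded, and it vanishes if $\bT=0$. If $\bT$ is compact, then $\rho(x,t)\to0$ uniformly as $t\to0$. If $\bT$ is $p$-Schatten with $p>1$, then $\rho\in\mathcal L^p$.
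\end{lemma}

\begin{proof}
Let $F(z)=c\int_\infty^z(s^3-s)^{-1/2}\dd s$ be the conformal map of $\m H$ onto the unit square that sends $\infty,-1,0,1$ to $0,1,1+i,i$. Put $u=\Im F|_{\m R}$. Then $2\pi\|u\|^2=1$, $u=0$ on $(-\infty,-1]$, $u=1$ on $[0,1]$, and $u(s)\le C|s|^{-1/2}$.

After the affine substitution $s\mapsto\phi(x)+s(\phi(x)-\phi(x-t))$, the function $u_{x,t}\circ\phi^{-1}$ equals $0$ on $(-\infty,-1]$ and $1$ on $[0,e^{\rho(x,t)}]$. By (C3),
\[
\capa(\rho(x,t))\le2\pi\|u_{x,t}\circ\phi^{-1}\|^2=1+2\pi\langle\bT u_{x,t},u_{x,t}\rangle .
\]
Hence $\rho$ is bounded above, and then
\begin{equation}\label{eq:rho}
\rho(x,t)\le C\,G_u(x,t)^2,\qquad\text{where }\ G_v(x,t)=\big\||\bT|^{1/2}v_{x,t}\big\| .
\end{equation}
Since $\rho$ is odd in $t$, upper bounds suffice, and the first two claims follow.

The formula for $F'$ gives $|\nabla P[u_{x,t}](z)|\le C|t|^{1/2}(\Im z)^{-3/2}$. So $u_{x,t}\to0$ weakly as $t\to0$, uniformly in $x$. With \eqref{eq:rho}, this proves the claim for compact $\bT$.

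Now let $\bT$ be $p$-Schatten, with orthonormal eigenvectors $w_n$ and eigenvalues $\lambda_n$. For $v\in H\cap L^2(\m R)$ and $w\in H$, Plancherel's theorem in $x$ gives Calder\'on's formula
\[
\iint|\langle w,v_{x,t}\rangle|^2\,\frac{\mathrm dx\dd t}{t^2}=\frac1{8\pi^3}\iint\xi^2|\hat w(\xi)|^2|\hat v(t\xi)|^2\dd\xi\dd t=\|w\|^2\|v\|_{L^2}^2 .
\]
By H\"older's inequality, $G_v^{2p}\le\|v\|^{2p-2}\sum_n|\lambda_n|^p|\langle w_n,v_{x,t}\rangle|^2$. Therefore
\begin{equation}\label{eq:berezin}
\|G_v\|_{\mathcal L^{2p}}^{2p}\le\|v\|^{2p-2}\,\|v\|_{L^2}^2\,\tr|\bT|^p .
\end{equation}
The function $u$ just fails to be in $L^2$, so we slice it:
\[
u=\sum_{j\ge1}u_j,\qquad u_j=\min\{(u-2^{-j})_+,\,2^{-j}\}.
\]
The same slice of $\Im F$ has Dirichlet integral $2^{-j}$, the area of a strip in the square. So $\|u_j\|^2\le2^{-j}$, and the series converges in $H$. Also $\|u_j\|_{L^2}^2\le4^{-j}|\{u>2^{-j}\}|\le C$. By \eqref{eq:berezin},
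\[
\|G_u\|_{\mathcal L^{2p}}\le\sum_j\|G_{u_j}\|_{\mathcal L^{2p}}\le C\sum_j2^{-j(p-1)/(2p)}<\infty,
\]
and \eqref{eq:rho} shows that $\rho\in\mathcal L^p$.
\end{proof}

\begin{lemma}\label{lem:real}
If $\rho=\rho_\phi$ is bounded and lies in $\mathcal L^p$, then $\phi$ is locally absolutely continuous and $\log\phi'\in B_p$.
\end{lemma}

\begin{proof}
In this proof $t>0$. Let $b_t(x)=\log\big((\phi(x+t)-\phi(x))/t\big)$. As $t\to0$, this tends almost everywhere to $b=\log\phi'\in[-\infty,\infty)$. Since
\[
|b_{2t}(x)-b_t(x)|=\Big|\log\frac{1+e^{\rho(x+t,t)}}2\Big|\le|\rho(x+t,t)|,
\]
we have $|b_t(x)-b(x)|\le\sum_{n\ge1}|\rho(x+2^{-n}t,2^{-n}t)|$. The $n$th term has norm $2^{-n/p}\|\rho\|_{\mathcal L^p}$, so $b_t(x)-b(x)\in\mathcal L^p$. As $b_t(x)-b_t(x-t)=\rho(x,t)$, we get $b(x)-b(x-t)\in\mathcal L^p$. This says that $b\in B_p$.

Let $I$ be an interval, and consider the box $x\in I$, $|I|\le t\le2|I|$. The mean of $|b_t(x)-b(x)|$ over the box is at most $C$, by H\"older's inequality. On the box $I\subset[x-t,x+t]$, so $b_t(x)\ge\log(|\phi(I)|/|I|)-C$ because $\rho$ is bounded. Hence $b_I\ge\log(|\phi(I)|/|I|)-C$, and Jensen's inequality gives $|\phi(I)|\le C\int_I\phi'$. The constant does not depend on $I$, so $\phi$ has no singular part.
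\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
If $\vp$ is M\"obius, then \eqref{eq:A} holds with $K=1$, so $\bT=0$. If $\bT=0$, then $\rho_\phi=0$, so $\phi$ is affine and $\vp$ is M\"obius.

Lemma~\ref{lem:suff} gives one direction of the other two statements. If $\bT$ is compact, then Lemma~\ref{lem:nec} and \eqref{eq:sym} show that $\beta_\phi\to0$. This condition is local and independent of coordinates, and $\zeta$ was arbitrary. So $\vp$ is symmetric.

If $\bT$ is $p$-Schatten, apply Lemmas~\ref{lem:nec} and~\ref{lem:real}. On every closed arc that avoids $\zeta$, the map $\vp$ is absolutely continuous and
\[
\log|\vp'|=(\log\phi')\circ\kappa_1+\log|\kappa_1'|-(\log|\kappa_2'|)\circ\vp .
\]
Each term has finite Besov integral over the arc; for the last one, use \eqref{eq:phiBp}. Varying $\zeta$, we conclude that $\vp\in\WP_p$.
\end{proof}

\section{The determinant formula}\label{sect:det}

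\subsection{Variation along equipotentials}

Let $\vp\in\QS$. For $t<0$ put $f_t(z)=f(e^tz)$, let $g_t$ be the normalized exterior map of the analytic curve $f_t(\m S^1)$, and let $\vp_t=g_t^{-1}\circ f_t$. A subscript $t$ marks the objects attached to $\vp_t$, and a dot means $\partial_t$. By (C4), $g_t$ and $\vp_t$ depend smoothly on $t$. Write $\Sch f=(f''/f')'-\frac12(f''/f')^2$, and consider the normalized Schwarzian action
\[
\mathcal A(t)=\Re\int z^2\,\Sch\vp_t(z)\dd m(z).
\]

\begin{lemma}\label{lem:ddet}
We have $\partial_t\log\det_2(\bI-\bB_t)=-\mathcal A(t)/3$.
\end{lemma}

\begin{proof}
Let $\bN e_k=|k|e_k$. By \eqref{eq:grunsky}, $\bB_t=e^{t\bN}\bB e^{t\bN}$. This is a smooth family of trace class operators with $\dot\bB_t=\bN\bB_t+\bB_t\bN$. Since $\tr\bB_t=0$, we may replace $\det_2$ by $\det$. Proposition~\ref{prop:id} gives $\bB_t(\bI-\bB_t)^{-1}=-\OO_t$, and so
\[
\partial_t\log\det(\bI-\bB_t)=-\tr\big((\bI-\bB_t)^{-1}(\bN\bB_t+\bB_t\bN)\big)=2\sum_{k\ne0}|k|\,(\OO_t)_{kk}.
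\]
The kernel of $\OO_t$ is smooth. Its Fourier series shows that $\sum|k|(\OO_t)_{kk}$ is the mean, over the diagonal, of
\[
\partial_x\partial_y\log\Big|\frac{\vp_t(z)-\vp_t(w)}{z-w}\Big|
=-\Re\Big[zw\Big(\frac{\vp_t'(z)\vp_t'(w)}{(\vp_t(z)-\vp_t(w))^2}-\frac1{(z-w)^2}\Big)\Big],
\]
where $z=e^{ix}$ and $w=e^{iy}$. At $w=z$ this equals $-\frac16\Re[z^2\Sch\vp_t(z)]$.
\end{proof}

\begin{lemma}[Compare \cite{VWW}]\label{lem:dI}
We have $\partial_tI^L(\vp_t)=4\mathcal A(t)$.
\end{lemma}

\begin{proof}
Drop the subscript $t$, and put
\[
Q_f=1+\frac{zf''}{f'},\qquad Q_g=1+\frac{wg''}{g'},\qquad\chi=\frac{\dot g}{wg'},\qquad\sigma=w^2\Sch g=wQ_g'-\tfrac12(Q_g^2-1).
\]
The last three functions are holomorphic in $\m D^*\cup\{\infty\}$, and $\sigma(\infty)=0$. On the circle $w=e^{i\theta}$, write $Q_g=a+ib$ and $\chi=\nu+i\tau$. Green's formula and the mean value property, applied to \eqref{eq:IL}, give
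\[
\tfrac14\,\partial_tI^L=\int\Re Q_f\;\partial_t\log|f'|\dd m-\int\Re Q_g\;\partial_t\log|g'|\dd m .
\]
Since $\dot f=zf'$, we have $\partial_t\log f'=Q_f$. Similarly $\partial_t\log g'=\chi Q_g+w\chi'$. Hence
\begin{equation}\label{eq:green}
\tfrac14\,\partial_tI^L=\int(\Re Q_f)^2\dd m-\int a\,(\nu a-\tau b+\partial_\theta\tau)\dd m .
\end{equation}

Let $h$ be a lift of $\vp$. Differentiate $f(e^{ix})=g(e^{ih(x)})$ in $x$ and in $t$. With $z=e^{ix}$ and $w=\vp(z)$, we find
\begin{equation}\label{eq:weld}
zf'(z)=h'(x)\,wg'(w),\qquad zf'(z)=\big(\chi(w)+i\dot h(x)\big)\,wg'(w).
\end{equation}
Thus $\nu(w)=h'(x)$, and for every continuous $R$ a change of variables gives
\begin{equation}\label{eq:cv}
\int(h')^2\,R\circ\vp\dd m=\int\nu R\dd m .
\end{equation}
Differentiating the argument of the first identity in \eqref{eq:weld} yields $\Re Q_f=h'\cdot a\circ\vp$. By \eqref{eq:cv}, the first integral in \eqref{eq:green} equals $\int\nu a^2\dd m$, and it cancels. An integration by parts leaves
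\[
\tfrac14\,\partial_tI^L=\int\tau\,(ab+\partial_\theta a)\dd m=-\int\tau\Im\sigma\dd m=-\int\nu\Re\sigma\dd m,
\]
where the last step uses $\int\chi\sigma\dd m=0$. Finally, the chain rule for the Schwarzian reads
\[
z^2\Sch f=(h')^2\,\sigma\circ\vp+z^2\Sch\vp .
\]
The left-hand side has mean zero, so \eqref{eq:cv} gives $-\int\nu\Re\sigma\dd m=\mathcal A(t)$.
\end{proof}

The rescaled maps $f(rz)/r$, $r=e^t$, form a smooth family up to $r=0$, where the curve is a circle. So $I^L(\vp_t)\to0$ as $t\to-\infty$, by (C4). Also $\bB_t\to0$ in trace norm. The two lemmas therefore give
\begin{equation}\label{eq:analytic}
I^L(\vp_t)=-12\log\det\nolimits_2(\bI-\bB_t),\qquad t<0 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:det}}\label{sect:end}

By Proposition~\ref{prop:id},
\[
\bB=-\OO_\vp(\bI-\OO_\vp)^{-1}=(\bA-\bI)(\bA+\bI)^{-1}.
\]
So $\|B\|\le(K-1)/(K+1)$ by \eqref{eq:A}. By Theorem~\ref{thm:classes}, $B$ is compact when $\vp$ is symmetric, and Hilbert--Schmidt when $\vp\in\WP$. The kernels of $B$ and $B^*=\overline B$ have the same dimension, so there is a singular value decomposition $B=UDV^*$ with $U$ and $V$ unitary. Then
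\[
\bB=\bU\begin{pmatrix}D&0\\0&-D\end{pmatrix}\bU^*,\qquad\bU=\frac1{\sqrt2}\begin{pmatrix}U&U\\V&-V\end{pmatrix}.
\]
This gives the factorization and the statements about $\delta_k$. For $\vp\in\WP$ it also gives
\[
\det\nolimits_2(\bI-\OO_\vp)^{-1}=\det\nolimits_2(\bI-\bB)=\prod_k(1-\delta_k^2).
\]

It remains to let $t\to0$ in \eqref{eq:analytic} when $\vp\in\WP$. Since $\bB_t\to\bB$ in Hilbert--Schmidt norm, the right-hand side tends to the finite number $-12\log\det_2(\bI-\bB)$. We show that each of the three terms of $I^L(\vp_t)$ tends to the corresponding term of $I^L(\vp)$.

By Rad\'o's theorem $g_t\to g$, so the logarithmic term converges. Consequently $\|\log f_t'\|$ stays bounded. Monotone convergence of the Taylor coefficients in modulus now shows that $\log f'\in H$ and that $\log f_t'\to\log f'$ in $H$. This settles the interior term. Likewise $\log(f_t/z)\to\log(f/z)$ in $H$, the limit being in $H$ because $f(\m D)$ has finite area.

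For the exterior term, we claim that $\bC_{\psi_t}\to\bC_\psi$ strongly. Indeed, $\bA_t=2(\bI-\bB_t)^{-1}-\bI$ tends to $\bA$ in norm. By \eqref{eq:A}, the operators $\bC_{\psi_t}$ are uniformly bounded and $\|\bC_{\psi_t}u\|\to\|\bC_\psi u\|$ for each $u$. Their matrix entries converge, since $\psi_t=e^{-t}f^{-1}\circ g_t\to\psi$ uniformly. The claim follows.

By $g_t=f_t\circ\psi_t$ and \eqref{eq:weld}, we have in $H$
\[
\Re\log\frac{g_t}w=\bC_{\psi_t}\Re\log\frac{f_t}z,\qquad
\Im\log\frac{wg_t'}{g_t}=\bC_{\psi_t}\Im\log\frac{zf_t'}{f_t},
\]
and both right-hand sides converge. If $v\in H$ has only negative modes, then $\|v\|^2=2\|\Re v\|^2=2\|\Im v\|^2$. Hence $\log(g_t/w)$ and $\log(wg_t'/g_t)$ converge in $H$, and so does their sum $\log g_t'$. The limit is $\log g'$, because $g_t\to g$. Thus $I^L(\vp_t)\to I^L(\vp)$. \qed

\begin{rem}
Let $M$ be the upper left block of $\OO_\vp$. Inverting $\bI-\bB$ gives $I-M=(I-BB^*)^{-1}$. So $M$ is of trace class exactly when $\vp\in\WP$, and then
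\[
I^L(\vp)=12\log\det(I-M)=-12\log\det(I-BB^*).
\]
We thus recover \cite[Proposition~1.7]{FVW} and the Takhtajan--Teo formula as consequences.
\end{rem}

\end{document}
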